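\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tile}{\operatorname{Tile}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[The turtle and the hat are aperiodic]
{A short proof that the turtle and the hat are aperiodic monotiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the turtle tiles the plane and that
none of its tilings has a nonzero period. The same follows for the hat and for
every $\Tile(a,b)$ with $a,b>0$ and $a\ne b$. No alignment of the tiles is
assumed. Non-periodicity comes from one count and the fact that a two-way
infinite path has exactly two perfect matchings. Existence comes from
superimposing two triangular grids and showing that a certain graph has no
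finite component. The proof uses no metatiles, no substitution of patches, no
combinatorics on words and no list of local configurations.
\end{abstract}

\maketitle

\section{Introduction}

For $a,b>0$, the polygon $\Tile(a,b)$ of Smith, Myers, Kaplan and
Goodman-Strauss \cite{SMKG} has $14$ vertices, one of them flat. The table
gives, in cyclic order, the interior angle at each vertex in degrees and the
direction $d\cdot 30^\circ$ of the edge leaving it. That edge has length $a$ if
$d$ is even and length $b$ if $d$ is odd. The \emph{hat} is $\Tile(1,\sqrt3)$
and the \emph{turtle} is $\Tile(\sqrt3,1)$. The last two rows give the vertices
$(\xi\sqrt3/2,\ \eta/2)$ of the turtle.
\[
\begin{array}{c|cccccccccccccc}
\text{angle}&180&120&270&120&90&120&270&120&90&240&90&240&90&120\\
d   &0&2&11&1&4&6&3&5&8&6&9&7&10&0\\ \hline
\xi &2&4&5&6&7&6&4&4&3&2&0&0&-1&0\\
\eta&0&0&3&2&3&6&6&8&9&6&6&4&3&0
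\end{array}
\]
A \emph{tiling} is a covering of the plane by congruent copies of the tile,
reflections allowed, with disjoint interiors. A \emph{period} is a vector whose
translation preserves the tiling.

\begin{theorem}\label{main}
Let $a,b>0$ and $a\neq b$. Then $\Tile(a,b)$ tiles the plane, and none of its
tilings has a nonzero period.
\end{theorem}

We also prove the theorem of Akiyama and Araki \cite{AA} on their \emph{golden
Ammann bars}, a marking of the turtle recalled in Section~\ref{kites}. Their
statement assumes that the bars have a frequency. The version below does not.

\begin{theorem}\label{bars}
In every turtle tiling the golden Ammann bars join into full lines of a kagome
(trihexagonal) pattern. There is $q\in\{(5\pm\sqrt5)/10\}$ such that, among any
$n$ consecutive parallel lines of the pattern, $qn+O(1)$ are bars.
\end{theorem}

\subsection*{Earlier proofs}
Theorem~\ref{main} is due to \cite{SMKG}. There, existence comes from a
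substitution on four metatiles. Non-periodicity is proved twice, by a
computer-assisted analysis of the hierarchy and by comparing two polyiamond
tilings. Alignment of hats with a grid is a separate lemma.

Akiyama and Araki \cite{AA} gave a proof by hand for the turtle. They build
growing patches glued along strips coded by Sturmian words, and check the
junctions by induction. For non-periodicity they show by case analysis that the
bars continue and lie in a kagome pattern. They then determine how the reflected
tiles are arranged, and compute the total length of the bars in two ways. As
reported in \cite{AA}, the independent note \cite{MB} counts crossings of bars
instead, assuming alignment with a grid.

The simplest proof of non-periodicity that we know is J.~Smith's refinement of
this count \cite{JS}. It replaces the turtle by a hexagon with a rhombus
attached, subject to matching rules. It shows that all clustered tiles have the
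same handedness and that the reflected tiles lie at the crossings of the bars,
and then excludes doubly periodic tilings by counting rhombi. For existence,
\cite{JS} gives a variant of the substitution of \cite{AA}, found first by
E.~K\"unzel, and a cut-and-project construction from Fibonacci words. Other
direct constructions are due to Reitebuch \cite{Re} and to Labb\'e and Selinger
\cite{LS}. Both read the orientations of the tiles from a fractal partition. The
patterns formed by the bars are classified in \cite{AHI}.

\subsection*{What is new}
Our contribution is the proof, which simplifies each of the three parts of the
problem.
\begin{enumerate}
\item \emph{Alignment} (Section~\ref{align}) follows from one argument about two
collinear edges. It works for all $a,b$ at once.
\item \emph{Non-periodicity} (Section~\ref{noper}). We cut the turtle into five
pairs of kites, which makes the continuation of the bars automatic. One count
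then shows that the mean signs of the lines in any two directions have product
$1/5$. Nothing about the arrangement of the reflected tiles is needed, and a
single period is excluded directly.
\item \emph{Existence} (Section~\ref{exist}) is the main simplification. The
turtle splits into two symmetric pieces, and a tiling by these pieces can be read
off from two triangular grids. To assemble the pieces into turtles it suffices
that a certain graph has no finite component, which follows by a short descent.
We never fit large patches together or determine the orientation of any tile.
\end{enumerate}

Several ingredients are borrowed. The strategy of forcing an irrational
frequency of bars is from \cite{AA,MB}. Our two pieces are the hexagon and red
rhombus of \cite{JS}, redrawn with kites. Reitebuch \cite{Re} observed that
orientations propagate along a tree-like structure. The passage from grids to
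tiles is a form of de Bruijn's duality \cite{dB}, which was applied to pairs of
triangular grids in \cite{Co}. The alternation of the angles and the deformation
of edge lengths come from \cite{SMKG,SMKG2}. We use no theorem of these papers,
and the two figures are only illustrations.

\section{Kites, pairs and signs}\label{kites}

Indices $i,j$ are taken modulo $3$. Give the plane triangular coordinates
$X=(X_0,X_1,X_2)$, with $X_0+X_1+X_2=0$, so that the lines $X_i\in\Z$ cut it into
equilateral \emph{triangles} of side $2\sqrt3$. A side of a triangle is an
\emph{$i$-side} if $X_i$ is constant on it. The \emph{$i$-strip} number $k\in\Z$
is the set $k\le X_i\le k+1$. Two nonparallel strips cross exactly one common
side, and each side arises once in this way. For three strips of different
directions,
\begin{equation}\label{three}
\text{the strips contain a common triangle}\iff
\text{their numbers sum to $-1$ or $-2$.}
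\end{equation}

Joining the centre of each triangle to the midpoints of its sides cuts it into
three \emph{kites}. This is the \emph{kite grid}. The \emph{$j$-kite} of a
triangle is the one at the corner opposite its $j$-side.

The $j$-kites in a $j$-strip form a two-way infinite \emph{chain}, and every kite
lies in exactly one chain. Two consecutive kites of a chain form a \emph{pair}.
They touch at the midpoint of a side, and we say that the pair is \emph{on} that
side. A pair of $j$-kites has sign $+$ if it is on a $(j-1)$-side, and sign $-$
if it is on a $(j+1)$-side. The two signs alternate along the chain. Hence:

\begin{quote}
\emph{A chain can be partitioned into pairs in exactly two ways: into its
positive pairs, or into its negative pairs.}
\end{quote}

So a partition of all kites into pairs is the same thing as a choice of sign for
every strip. The pairs of the partition that are on a given $i$-side depend only
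on the signs of the $(i+1)$-strip and the $(i-1)$-strip crossing that side. With
the signs in this order, they are as follows.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
(+,+)&(-,-)&(+,-)&(-,+)\\ \hline
\text{one positive pair}&\text{one negative pair}&\text{two pairs}&\text{no pair}
\end{array}
\end{equation}

A \emph{bowtie} is the union of the two pairs on one side. A \emph{propeller} is
the union of three pairs of the same sign on the three sides of a triangle,
called its \emph{core}. It consists of the core and one kite from each of the
three neighbouring triangles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.658cm,y=0.38cm]
\fill[red!15] (0,0)--(2,0)--(2,2)--(3,3)--(2,6)--(0,6)--(0,4)--(-1,3)--cycle;
\fill[blue!12] (2,0)--(4,0)--(5,3)--(6,2)--(7,3)--(6,6)--(4,6)--(4,8)--(3,9)
  --(2,6)--(3,3)--(2,2)--cycle;
\draw[gray] (0,0)--(8,0)--(4,12)--cycle;
\draw[gray] (4,0)--(6,6)--(2,6)--cycle;
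\draw[gray] (0,0)--(-2,6)--(2,6);
\draw[gray] (0,4)--(2,2) (3,3)--(4,4)--(5,3) (4,4)--(4,6);
\draw[thick] (2,0)--(2,2)--(3,3)--(2,6);
\draw[very thick] (2,0)--(4,0)--(5,3)--(6,2)--(7,3)--(6,6)--(4,6)--(4,8)--(3,9)
  --(2,6)--(0,6)--(0,4)--(-1,3)--(0,0)--cycle;
\draw[thick,dotted] (-1,3)--(7,3) (2,0)--(4,6) (5,3)--(3,9);
\draw[thick,dashed] (2,0)--(0,6);
\node[below] at (0,0) {\small $(0,0)$};
\node[below] at (4,0) {\small $(4,0)$};
\node[above left] at (2,6) {\small $(2,6)$};
\node[right] at (6,6) {\small $(6,6)$};
\end{tikzpicture}
\caption{The turtle is a bowtie (left) and a propeller (right). The dotted
segments run through four pairs of one sign. The dashed segment runs through the
pair of the other sign.}\label{figturtle}
\end{figure}

In the coordinates $(\xi,\eta)$ of the introduction, take the triangular lattice
spanned by $(4,0)$ and $(2,6)$. The turtle is then the union of the bowtie on the
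side from $(0,0)$ to $(2,6)$ and a propeller with core $(4,0),(6,6),(2,6)$; see
Figure~\ref{figturtle}. Thus it consists of ten kites in five pairs. Its sequence
of angles shows that it has no symmetry, so every copy of it carries a
well-defined kite grid and five well-defined pairs.

\begin{lemma}\label{join}
Let a propeller and a bowtie have no kite in common. Suppose that some triangle
$D$ has among its sides both the side of the bowtie and a side of the core. Then
their union is a turtle.
\end{lemma}

\begin{proof}
The bowtie contains two kites of $D$. So $D$ is a neighbour of the core, and the
bowtie is on the side of $D$ opposite the propeller's kite in $D$. The union is
therefore determined by the core, its neighbour $D$, and the sign of the
propeller. The symmetries of the grid act transitively on these data, since the
reflection that preserves both triangles reverses the sign. The turtle above is
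one such union.
\end{proof}

The short diagonals of the kites of a chain make up the midline of its strip, and
all the midlines form a kagome pattern. Index the directions so that an
unreflected turtle has a positive propeller. The \emph{golden Ammann bars} of
\cite{AA} are the short diagonals of the kites in negative pairs. They form one
segment on an unreflected turtle and three on a reflected one. The positive pairs
give the complementary bars of \cite{AA}.

\section{Alignment}\label{align}

Call a vertex of $\Tile(a,b)$ \emph{round} if its angle is $120^\circ$ or
$240^\circ$, and \emph{square} if it is $90^\circ$, $180^\circ$ or $270^\circ$.
By the table, each of the $14$ edges has one round end and one square end. The
edges at a right angle have lengths $a$ and $b$. The edges at the flat vertex
both have length $a$.

\begin{lemma}\label{edge}
In a tiling by $\Tile(a,b)$, every edge of a tile coincides with an edge of
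another tile, round end to round end.
\end{lemma}

\begin{proof}
The angles around a point sum to $360^\circ$, and neither $120$ nor $240$ is a
multiple of $90$. Hence:
\begin{itemize}
\item[(A)] A round vertex of one tile is never a square vertex of another, nor an
interior point of an edge.
\end{itemize}
In particular, two edges leaving a common square end in the same direction have
the same length. From this we deduce:
\begin{itemize}
\item[(B)] If the square end $m$ of an edge $e$ is interior to an edge $f$
collinear with $e$, then $e$ is continued beyond $m$ by an edge of the same
length as $e$, whose far end is round.
\end{itemize}
Indeed, the tile of $f$ fills $180^\circ$ at $m$. The rest is filled by a flat
vertex, in which case (B) is clear, or by two right angles. Each right angle has
one edge of length $a$ and one of length $b$. Their two edges perpendicular to
$f$ have equal lengths, so their two edges along $f$ do too.

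Now let $e$ be an edge with round end $p$. By (A), the tile across $e$ at $p$ has
an edge $e'$ with round end $p$, leaving $p$ in the same direction. Suppose the
lengths differ. By symmetry we may write $e=[0,\lambda]$ and $e'=[0,\mu]$ on their
common line, with $\lambda<\mu$. By (B) there is an edge $[\lambda,2\lambda]$
with a round end at $2\lambda$. By (A) this end is not on $e'$, so
$\lambda<\mu<2\lambda$. Now (B) applies to $e'$ and gives an edge $[\mu,2\mu]$.
It has the round vertex $2\lambda$ in its interior, contradicting (A).
\end{proof}

In the turtle, a long edge runs from a corner of a triangle (its round end) to
the midpoint of a side. A short edge runs from the centre of a triangle (its
round end) to the midpoint of a side. So one edge, with its round end marked,
determines the whole kite grid. By Lemma~\ref{edge}, turtles that meet along an
edge carry the same grid. Any two tiles are connected by a path that avoids all
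vertices. Therefore \emph{all the turtles of a tiling carry the same kite grid}.

\section{Turtle tilings have no period}\label{noper}

Fix a turtle tiling. The five pairs of each tile together partition the kites of
the common grid into pairs. So every strip has a sign, and the golden Ammann bars
make up exactly the midlines of the negative strips.

For each $i$ choose any block of $n$ consecutive $i$-strips, and let $S_i$ be the
sum of their signs. The blocks of directions $1$ and $2$ meet in a rhombus. It
consists of $6n^2$ kites, so it contains $\frac35n^2+O(n)$ turtles, and $O(n)$
other turtles meet it.

The rhombus contains $n^2$ sides of direction $0$, one for each choice of a strip
from each of the two blocks. By \eqref{table}, the two strips have equal signs
exactly when their side carries a single pair. The sides carrying a single pair
are exactly the sides of the cores: a pair in a bowtie is not single, and a side
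of a core cannot carry a second pair, since the propeller uses all three kites of
the core. Each core has one $0$-side. So the signs agree in $\frac35n^2+O(n)$
cases and differ in $\frac25n^2+O(n)$ cases. This computes $S_1S_2$, and by
symmetry
\begin{equation}\label{fifth}
S_iS_j=\tfrac15n^2+O(n)\qquad(i\ne j),
\end{equation}
uniformly in the choice of blocks. For large $n$ it follows that
\[
S_0^2=\frac{(S_0S_1)(S_0S_2)}{S_1S_2}=\tfrac15n^2+O(n),
\]
and likewise for $S_1$ and $S_2$. Thus $|S_i|=n/\sqrt5+O(1)$.

By \eqref{fifth}, for large $n$ the three sums have a common sign $\varepsilon$.
It does not depend on the blocks, since these can be changed one at a time. It
does not depend on $n$, since adding a strip changes a sum by only $1$. So any
$n$ consecutive parallel strips include
\[
\frac{n-S_i}{2}=\frac{5-\varepsilon\sqrt5}{10}\,n+O(1)
\]
negative ones. This proves Theorem~\ref{bars}.

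A nonzero period would preserve the grid and the pairs, and would shift the
strips of some direction by a nonzero number of places. The signs of those strips
would then be periodic, and the negative ones would have rational frequency.
Hence \emph{no turtle tiling has a nonzero period}.

\section{The turtle tiles the plane}\label{exist}

\subsection{Two grids}
Put $t=(3-\sqrt5)/2$ and $r=1/t$. Then
\[
r+t=3,\qquad 2<r<3 .
\]
Take a second plane, with triangular coordinates $x=(x_0,x_1,x_2)$ of sum zero,
and put $y=tx+\rho$, where $\rho_0+\rho_1+\rho_2=0$. The \emph{fine $i$-lines}
$x_i\in\Z$ form one triangular grid, and the \emph{coarse $i$-lines} $y_i\in\Z$
form another. We call the two grids an \emph{overlay} if they have no common line.
For example, $\rho=(\frac13,\frac13,-\frac23)$ gives an overlay, because $t$ is
irrational. In an overlay no vertex of either grid lies on a line of the other.

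A \emph{link} is a segment joining neighbouring vertices of one grid. We scale so
that fine links have length $1$ and coarse links have length $r$. The crossing of
a fine $j$-line with a coarse $(j+1)$-line is \emph{red}, and its crossing with a
coarse $(j-1)$-line is \emph{black}. The fine links met by a coarse line form a
\emph{zigzag} path. The crossings on that line are alternately red and black, and
those of one colour are spaced $1$ apart.

The \emph{red graph} $R$ of the overlay consists of all fine vertices and those
fine links that contain a red crossing.

We need one local picture (Figure~\ref{figcluster}). Let $P$ be a coarse vertex.
Subtract integers from the coordinates $x_i$, and negate all three if necessary,
so that $P=(p_0,p_1,p_2)$ with $p_i>0$ and $p_0+p_1+p_2=1$. This does not affect
the indices of lines or the colours. The \emph{cluster} of $P$ consists of the
six fine vertices
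\begin{align*}
A_0&=(1,0,0),& A_1&=(0,1,0),& A_2&=(0,0,1),\\
B_0&=(-1,1,1),& B_1&=(1,-1,1),& B_2&=(1,1,-1).
\end{align*}
The \emph{inner} vertices $A_0,A_1,A_2$ are the corners of the fine triangle
containing $P$. The coarse $0$-line through $P$ meets, in order,
\[
B_1A_2\ (\text{red}),\quad A_2A_0\ (\text{black}),\quad P,\quad
A_0A_1\ (\text{red}),\quad A_1B_2\ (\text{black}).
\]
For the other two coarse lines through $P$, shift the indices cyclically. So all
the links $A_iA_{i+1}$ and $B_iA_{i+1}$ lie in $R$, and we have:
\begin{itemize}
\item[(C1)] Each cluster is connected in $R$.
\item[(C2)] On each of the six coarse half-lines from $P$, the first black
crossing lies on a fine link with both ends in the cluster of $P$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.1]
\draw[gray] (-1,-0.577)--(1,-0.577)--(0,1.155)--cycle;
\foreach \ang in {0,120,240}{
 \begin{scope}[rotate=\ang]
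  \draw[dashed] (-1.1,0)--(1.1,0);
  \draw[red,very thick] (0,-0.577)--(0.5,0.289);
  \draw[red,very thick] (-1,-0.577)--(-0.5,0.289);
 \end{scope}}
\foreach \ang in {0,120,240}{
 \begin{scope}[rotate=\ang]
  \filldraw[draw=red,fill=white,thick] (-0.667,0) circle (0.035);
  \filldraw[draw=red,fill=white,thick] (0.333,0) circle (0.035);
  \fill (-0.333,0) circle (0.03);
  \fill (0.667,0) circle (0.03);
 \end{scope}}
\node[fill=white,inner sep=1pt] at (0,0) {$P$};
\node[below] at (0,-0.577) {$A_0$};
\node[right] at (0.5,0.32) {$A_1$};
\node[left] at (-0.5,0.32) {$A_2$};
\node[above] at (0,1.155) {$B_0$};
\node[left] at (-1,-0.577) {$B_1$};
\node[right] at (1,-0.577) {$B_2$};
\end{tikzpicture}
\caption{The cluster of $P$. Coarse lines are dashed, and the thick links lie in
$R$. Red crossings are hollow and black crossings are solid.}\label{figcluster}
\end{figure}

\begin{lemma}\label{infinite}
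In every overlay, every component of $R$ is infinite.
\end{lemma}

\begin{proof}
\emph{Step 1: every fine vertex $u$ is connected in $R$ to a cluster.}
The six neighbours of $u$ span a hexagon of inradius $\sqrt3/2$. A coarse
triangle has the smaller inradius $r\sqrt3/6$. So some coarse line $L$ crosses a
link at $u$. Then $u$ lies on the zigzag of $L$, so it is an end of a link $e$
that meets $L$ in a red crossing. The two black crossings next to this one on $L$
are $1$ apart. Since $r<3$, one of them is at distance less than $1$ from a
coarse vertex $P$ on $L$. By (C2), its fine link has both ends in the cluster of
$P$. That link shares an end with $e$, and $e$ lies in $R$.

\emph{Step 2: a third grid.}
Put $z=3y-x=ty+r\rho$. If $y_i$ and $z_i$ were both integers at some point, then
$x_i$ would be too, which is impossible. So, up to scale, the grids $y_i\in\Z$
and $z_i\in\Z$ form another overlay, in which the old coarse grid is the fine
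one. Let $R'$ be its red graph. We claim that \emph{if $PQ$ is a link of $R'$,
then the clusters of $P$ and $Q$ are connected in $R$.}

Let $PQ$ lie on a $j$-line, and name its ends so that $y_{j+1}$ increases by $1$
from $P$ to $Q$. Then $z_{j+1}$ increases by $t<1$. It passes an integer, because
$PQ$ is in $R'$. So $\fl{z_{j+1}}$ increases by $1$. At both $P$ and $Q$ we have
\[
\fl{x_{j+1}}+\fl{z_{j+1}}=3y_{j+1}-1,
\]
so $\fl{x_{j+1}}$ increases by $2$. In other words, $PQ$ contains exactly two
black crossings of the original overlay. By (C2), their fine links have their
ends in the clusters of $P$ and of $Q$ respectively. The link between them in the
zigzag lies in $R$. With (C1), this proves the claim.

\emph{Step 3: descent.}
Suppose that finite components occur. Among all overlays, choose a component $K$
of a red graph $R$ with the fewest vertices. Let $K'$ be the set of coarse
vertices whose clusters lie in $K$. By Step~1 and (C1), $K'$ is not empty. By
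Step~2 it is a union of components of $R'$. A coarse vertex is within distance
$1$ of its three inner vertices, and $r>2$, so different coarse vertices have
disjoint sets of inner vertices. Hence $|K'|\le|K|/3$, contradicting the choice
of $K$.
\end{proof}

\subsection{A tiling by propellers and bowties}
Fix an overlay and put $N_i=\fl{x_i}+\fl{y_i}$. As a function of $x_i$, this
jumps by $1$ at each $i$-line, fine or coarse. Its values on the $i$-lines
therefore number them consecutively by $\Z$. Let the $i$-line number $k$
correspond to the $i$-strip number $k$ of the kite grid. \emph{Give that strip
the sign $+$ if the line is fine, and $-$ if it is coarse.} This partitions the
kites into pairs.

Two nonparallel lines correspond to two strips, and hence to a side. If the lines
meet at $x$, this side is within bounded distance of the point $X=(1+t)x$. By
\eqref{table}, the side carries a bowtie if the lines meet in a red crossing,
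nothing if they meet in a black crossing, and a single pair if they belong to the
same grid.

If three real numbers sum to zero and are not all integers, then their integer
parts sum to $-1$ or $-2$. The sum is $-1$ if exactly one of them is an integer.
At a vertex $v$ of either grid, therefore, one of $\sum\fl{x_i}$ and
$\sum\fl{y_i}$ is $0$ and the other is $-1$ or $-2$. By \eqref{three}, the strips
of the three lines through $v$ contain a common triangle. Its sides carry single
pairs of the same sign, which form a propeller. Two nonparallel lines of one grid
meet in exactly one vertex, so each single pair belongs to exactly one of these
propellers.

Thus \emph{the plane is tiled by propellers, one for each fine or coarse vertex,
and bowties, one for each red crossing.}

\subsection{Assembling the turtles}
Let $c$ be a red crossing of a fine line $\ell$ and a coarse line $L$, and let
$i$ be the third direction. On each side of $c$ take the nearest $i$-line $m$,
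fine or coarse. It belongs to the same grid as exactly one of $\ell$ and $L$, and
meets that line in a vertex. We call the two vertices obtained in this way the
\emph{ends} of $c$. They lie within distance $1$ of $c$.

\emph{The bowtie of $c$ and the propeller of either end form a turtle.} Indeed,
at $c$ we have $\sum\fl{x_j}=\sum\fl{y_j}=-1$, so $N_0+N_1+N_2=-2$. The line $m$
has number $N_i(c)$ or $N_i(c)+1$. By \eqref{three}, the strips of $\ell$, $L$
and $m$ contain a common triangle. Its sides include the side of the bowtie and a
side of the core, so Lemma~\ref{join} applies.

Let $G$ be the graph on all fine and coarse vertices that has one edge for each
red crossing, joining its two ends. It is locally finite.

\begin{lemma}\label{G}
Every component of $G$ is infinite.
\end{lemma}

\begin{proof}
Use the local coordinates at a coarse vertex $P$. The red crossing on $A_0A_1$ is
$(p_0,1-p_0,0)$. Since $p_1<1-p_0<1$, the nearest $1$-lines are those through $P$
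and $A_1$, so its ends are $P$ and $A_1$. By cyclic symmetry, every coarse vertex
is adjacent in $G$ to its three inner vertices.

By Lemma~\ref{infinite}, it now suffices to show that $u$ and $v$ are connected
in $G$ whenever $uv$ is a link of $R$. If only one coarse line crosses $uv$, then
$u$ and $v$ are the ends of its red crossing. Otherwise two nonparallel coarse
lines cross $uv$. They meet at a coarse vertex $P$ inside one of the two fine
triangles on $uv$. Then $u$ and $v$ are inner vertices of $P$, and both are
adjacent to $P$.
\end{proof}

In each component of $G$ choose a spanning tree. It is infinite and locally
finite, so it contains a ray. Direct the edges of the ray towards infinity, and
all other edges of the tree towards the ray. Every vertex now has exactly one
outgoing edge, and different vertices have different outgoing edges. Join the
propeller of each vertex to the bowtie of its outgoing edge. We obtain turtles
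with disjoint interiors that cover the plane, except possibly for some unused
bowties.

These have density zero. Normalise area in the overlay so that the fine vertices
have density $1$. The coarse vertices then have density $t^2$. The red crossings
form three translated lattices, each of density $t$, and
\[
1+t^2=3t .
\]
So in a disc of radius $n$ the numbers of vertices and of red crossings differ by
$O(n)$. Each vertex uses its own red crossing, within distance $1$. Hence only
$O(n)$ red crossings in the disc are unused. For any fixed $s$, the disc contains
on the order of $n^2$ disjoint discs of radius $s$, and for large $n$ one of these
contains no unused crossing.

The bowtie of a crossing $x$ lies within bounded distance of $(1+t)x$, so our
turtles cover arbitrarily large discs of the kite grid. Move the centres of these
discs close to the origin by translations of the grid. A bounded region can be
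covered by turtles of the grid in only finitely many ways, so a diagonal argument
gives a tiling of the whole plane. Hence \emph{the turtle tiles the plane}.
Together with Section~\ref{noper}, this proves Theorem~\ref{main} for the turtle.

\section{The hat and the rest of the family}

Let $\mathcal T$ be a tiling by $\Tile(a,b)$ with $a\ne b$, and let $a',b'>0$. By
Lemma~\ref{edge} the tiles are glued along whole edges. Since $a\ne b$, the
$a$-edges are glued to $a$-edges and the $b$-edges to $b$-edges. So we can glue
copies of $\Tile(a',b')$ in the same pattern.

The resulting surface is homeomorphic to the plane. It is flat, because the angles
at each vertex are unchanged. It is complete, because there is only one tile
shape and so every point is the centre of a Euclidean disc of a fixed radius. A
complete, simply connected, flat surface is isometric to the Euclidean plane (the
Killing--Hopf theorem). We thus obtain a tiling $\mathcal T'$ by $\Tile(a',b')$.

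A nonzero period of $\mathcal T$ permutes the tiles and respects the gluing. It
therefore induces an orientation-preserving symmetry $g$ of $\mathcal T'$ under
which every tile has an infinite orbit. If $g$ fixed a point, it would permute the
finitely many tiles containing that point. So $g$ has no fixed point, and it is a
nonzero translation.

Now let $a\ne b$. Deforming a turtle tiling gives a tiling by $\Tile(a,b)$. A
tiling by $\Tile(a,b)$ with a nonzero period would deform to a turtle tiling with
a nonzero period, contrary to Section~\ref{noper}. This completes the proof of
Theorem~\ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{AA}
S.~Akiyama and Y.~Araki, \emph{An alternative proof for an aperiodic monotile},
Discrete Comput. Geom. \textbf{74} (2025), 771--792; arXiv:2307.12322.

\bibitem{AHI}
S.~Akiyama, T.~Hamada and K.~Ito, \emph{Sturmian lattices and aperiodic tile
sets}, arXiv:2506.19362.

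\bibitem{dB}
N.~G.~de Bruijn, \emph{Algebraic theory of Penrose's non-periodic tilings of the
plane, I, II}, Indag. Math. \textbf{43} (1981), 39--66.

\bibitem{Co}
S.~Coates et al., \emph{Hexagonal and trigonal quasiperiodic tilings},
arXiv:2201.11848.

\bibitem{LS}
S.~Labb\'e and P.~Selinger, \emph{A construction of the hat tilings by a Markov
partition}, arXiv:2604.20964.

\bibitem{Re}
U.~Reitebuch, \emph{Direct construction of aperiodic tilings with the hat
monotile}, arXiv:2306.06512.

\bibitem{SMKG}
D.~Smith, J.~S.~Myers, C.~S.~Kaplan and C.~Goodman-Strauss, \emph{An aperiodic
monotile}, Combinatorial Theory \textbf{4} (2024), no.~1; arXiv:2303.10798.

\bibitem{SMKG2}
D.~Smith, J.~S.~Myers, C.~S.~Kaplan and C.~Goodman-Strauss, \emph{A chiral
aperiodic monotile}, Combinatorial Theory \textbf{4} (2024), no.~2;
arXiv:2305.17743.

\bibitem{JS}
J.~Smith, \emph{Turtles, Hats and Spectres: Aperiodic structures on a Rhombic
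tiling}, arXiv:2403.01911.

\bibitem{MB}
\emph{The Turtle prototile is not periodic, a simple proof}, online note (2023),
\url{https://archive.li/rKD0U}.

\end{thebibliography}
\end{document}
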